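\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\numberwithin{equation}{section}

\title[Curvature measure problem for quotients]{The prescribed curvature measure problem for curvature quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J60, 35B45, 53C42}

\begin{document}

\begin{abstract}
We study closed star-shaped hypersurfaces satisfying $\sigma_k/\sigma_l=\ip X\nu^p\varphi(X)$, where $1\le l<k\le n$. For every $p>0$ other than $p=k-l$, we show that curvature estimates fail and that there are smooth positive data admitting no $C^2$ solution. The obstruction is the failure of a convexity condition in the normal variable. For the quotients $\sigma_k/\sigma_{k-1}$, this condition is necessary and sufficient for curvature estimates of convex solutions.
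\end{abstract}
\maketitle

\section{Introduction}

This paper is about the quotient version of the prescribed curvature measure problem in $\R^{n+1}$. Let $M$ be a closed hypersurface with position vector $X$, outer normal $\nu$ and principal curvatures $\kappa$. Put
\[
\rho=|X|,\qquad \omega=X/\rho,\qquad u=\ip X\nu .
\]
We call $M$ \emph{star-shaped} if it is a radial graph over $\Sn$ with $u>0$. We call it \emph{$k$-convex} if $\kappa\in\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ at every point.

The curvature measures of $M$ are the measures $\sigma_k(\kappa)\,d\mu$; see \cite{Sch}. Since $d\mu=\rho^{n+1}u^{-1}d\omega$, prescribing one of them as $f\,d\omega$ amounts to solving
\begin{equation}\label{cm}
\sigma_k(\kappa)=u\,f(\omega)\,\rho^{-n-1}.
\end{equation}
Guan, Lin and Ma \cite{GLM} found convex solutions under a convexity assumption on $f$. Guan, Li and Li \cite{GLL} found $k$-convex solutions for every smooth $f>0$ when $k<n$. Other powers of $u$ were studied by Huang and Xu \cite{HX}. The main step in all these works is a curvature estimate, which is delicate because the right hand side depends on $\nu$.

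For $\sigma_k=\psi(X,\nu)$ with a general $\psi$, Guan, Ren and Wang \cite{GRW} proved the estimate for convex solutions. Recent work on $k$-convex solutions includes \cite{Yan,Yang}. It was also shown in \cite{GRW} that the estimate fails for $\sigma_k/\sigma_l$ with certain right hand sides depending on $\nu$. Those examples do not decide what happens for the special dependence on $\nu$ in \eqref{cm}. The same is true of the interior counterexamples in \cite{Liu}. This leaves the following problem.

\medskip
\noindent\emph{Question.} Let $1\le l<k\le n$. For which exponents $p$ does the equation
\begin{equation}\label{main}
\frac{\sigma_k}{\sigma_l}(\kappa)=u^p\,f(\omega)\,\rho^{-b}
\end{equation}
admit curvature estimates, and a $k$-convex star-shaped solution for every smooth $f>0$?
\medskip

Throughout, $m=k-l$ and $b>p+m$. The latter is the usual monotonicity condition, and it gives uniqueness and the $C^0$ and $C^1$ estimates. The choice $p=1$, $b=n+1$ is allowed, and it prescribes the measure $(\sigma_k/\sigma_l)\,d\mu$. For $p\le0$ the classical maximum principle applies. As far as I know, the question was open for every $p>0$.

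\begin{theorem}\label{T1}
Let $1\le l<k\le n$ and $b>p+m$.
\begin{enumerate}
\item[(a)] If $p>0$ and $p\ne m$, there is a positive $f\in C^\infty(\Sn)$ for which \eqref{main} has no $k$-convex star-shaped solution of class $C^2$.
\item[(b)] Let $f\in C^\infty(\Sn)$ be positive. If $p<m$ and
\[
p\,\max|\nabla\log f|^2<m(b-p-m)^2,
\]
then \eqref{main} has a unique smooth $k$-convex star-shaped solution. In particular, this holds for every $f$ when $p\le0$.
\item[(c)] If $p=m=1$, the curvature of every smooth convex star-shaped solution is bounded in terms of $n,k,b$ and $\|\log f\|_{C^2}$. If moreover $k=n$, there is a unique smooth $n$-convex star-shaped solution for every smooth $f>0$.
\end{enumerate}
\end{theorem}

Thus the theorem of Guan, Li and Li does not extend to any quotient with $l\ge1$ and $k-l\ge2$.

Theorem \ref{T1} follows from results on the general equation
\begin{equation}\label{gen}
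F(\kappa):=\Big(\frac{\sigma_k}{\sigma_l}(\kappa)\Big)^{1/m}=\psi(X,\nu).
\end{equation}
Here $\psi$ is smooth and positive on $\{\ip X\nu>0\}$, and it is always extended to be homogeneous of degree one in $\nu$. The relevant condition is
\begin{equation}\tag{C}\label{C}
\psi(X,\cdot)\ \text{ is convex for every }X.
\end{equation}

\begin{theorem}\label{T2}
Let $1\le l<k\le n$, and suppose that \eqref{C} fails. Then there are smooth strictly convex hypersurfaces $M_j$ and positive functions $f_j,f\in C^\infty(\Sn)$ with the following properties.
\begin{enumerate}
\item[(i)] $F(\kappa)=f_j(\omega)\psi(X,\nu)$ on $M_j$, and $f_j\to f$ in $C^\infty(\Sn)$.
\item[(ii)] $u$ is bounded below by a positive constant and $\rho$ is bounded above, uniformly in $j$.
\item[(iii)] $\max_{M_j}|\kappa|\to\infty$, and $M_j$ converges to a convex hypersurface that is not of class $C^2$.
\end{enumerate}
\end{theorem}

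For $0<a<1$ let $\mathcal U_a=\{(X,\nu):|\nu|=1,\ \ip X\nu\ge a,\ |X|\le1/a\}$.

\begin{theorem}\label{T3}
Let $M$ be a smooth $k$-convex star-shaped solution of \eqref{gen} with $(X,\nu)\in\mathcal U_a$ everywhere. Assume one of the following.
\begin{enumerate}
\item[(i)] $D^2_\nu\psi(e,e)\ge\theta>0$ at every point of $M$, for every unit tangent vector $e$.
\item[(ii)] $k-l=1$, condition \eqref{C} holds, and $\kappa_i\ge-K_0$ for all $i$.
\end{enumerate}
Then $|\kappa|\le C$. The constant depends only on $n,k,l,a$, on $\|\log\psi\|_{C^2(\mathcal U_{a/4})}$, and on $\theta$ or $K_0$.
\end{theorem}

Condition \eqref{C} is unchanged when $\psi$ is multiplied by a positive function of $X$. Theorems \ref{T2} and \ref{T3}(ii) therefore characterize it: convex solutions of $\sigma_k/\sigma_{k-1}=\varphi(X)\psi(X,\nu)$ obey curvature estimates for all positive $\varphi$ if and only if \eqref{C} holds.

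One exponent is not completely settled here. For $p=k-l$ there is no obstruction of the type in Theorem \ref{T2}, but I prove the estimate only for semiconvex solutions with $k-l=1$. The other cases at this exponent are left open.

Theorem \ref{T3}(i) is the classical argument of Caffarelli, Nirenberg and Spruck \cite{CNS4} and is included for completeness. When $k=n$, one could also approach Theorem \ref{T1}(c) by constant rank theorems, as in \cite{GLM}.

The new estimate is Theorem \ref{T3}(ii). In that case the usual maximum principle has no positive term left to absorb the errors. We use instead the two-point computation for inscribed balls of Andrews, Langford and McCoy \cite{ALM} and Brendle \cite{Br}. The ball is replaced by a body whose opening grows slowly with the scale, in the spirit of Ishii and Lions \cite{IL}. For multi-point methods in interior estimates, see \cite{HLT}. The examples of Theorem \ref{T2} are built from support functions with a degenerating radius of curvature, as in \cite{GRW}. Here they must also solve a prescribed equation exactly near the degenerate point.

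Section 2 collects algebraic facts. Section 3 contains the $C^0$ and $C^1$ estimates, and Section 4 the $C^2$ estimates. Section 5 proves Theorem \ref{T2}, and Section 6 proves Theorem \ref{T1}.

\section{Preliminaries}

We regard $F$ also as a function of symmetric matrices and write $F^{ij}$ for its first derivatives. We write $\sigma_j(\kappa|i)$ for $\sigma_j$ with $\kappa_i$ deleted. The first lemma is standard; see \cite{CNS3,Tr}.

\begin{lemma}\label{L1}
On $\Gamma_k$, the function $F$ is concave and homogeneous of degree one, and $(F^{ij})>0$. In particular, $F^{ij}(A)B_{ij}\ge F(B)$ for all $A,B\in\Gamma_k$.
\end{lemma}

\begin{lemma}\label{L2}
Let $F=\sigma_k/\sigma_{k-1}$ with $k\ge2$, and let $\kappa\in\Gamma_k$. Then
\begin{equation}\label{Fii}
F^{ii}\ge\frac1k\Big(\frac F{F+\kappa_i^+}\Big)^2,\qquad \sum_iF^{ii}\le n.
\end{equation}
If also $K_1^{-1}\le F\le K_1$ and $\kappa_i\ge-K_0$ for all $i$, then
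\begin{equation}\label{Fk2}
\sum_iF^{ii}\kappa_i^2\le C(n,k,K_0,K_1).
\end{equation}
\end{lemma}

\begin{proof}
Write $\sigma_j'=\sigma_j(\kappa|i)$. Newton's inequality gives
\[
F^{ii}=\frac{(\sigma'_{k-1})^2-\sigma'_k\sigma'_{k-2}}{\sigma_{k-1}^2}\ge\frac1k\Big(\frac{\sigma'_{k-1}}{\sigma_{k-1}}\Big)^2 .
\]
The function $F$ increases to $\sigma'_{k-1}/\sigma'_{k-2}$ as $\kappa_i\to\infty$. Hence
\[
\sigma_{k-1}=\sigma'_{k-1}+\kappa_i\sigma'_{k-2}\le\sigma'_{k-1}(1+\kappa_i^+/F),
\]
which proves the first inequality. Direct computation gives
\[
\sum F^{ii}=n-k+1-(n-k+2)\frac{\sigma_k\sigma_{k-2}}{\sigma_{k-1}^2},\qquad
\sum F^{ii}\kappa_i^2=kF^2-(k+1)\frac{\sigma_{k+1}}{\sigma_{k-1}} .
\]
The bound on $\sum F^{ii}$ follows. Expanding $\sigma_{k+1}(\kappa_1+K_0,\dots,\kappa_n+K_0)\ge0$ gives $-\sigma_{k+1}\le C\sum_{j\le k}\sigma_j$. By the Newton--Maclaurin inequalities, $\sigma_j/\sigma_{j-1}\ge cF$ for $1\le j\le k$. So $\sigma_j\le C\sigma_{k-1}$ for $0\le j\le k$, and \eqref{Fk2} follows.
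\end{proof}

Equation \eqref{main} has the form \eqref{gen} with $q=p/m$ and
\[
\psi=f^{1/m}\rho^{-b/m}\ip X\nu^q|\nu|^{1-q}.
\]
For unit vectors $e\perp\nu$ we have
\begin{equation}\label{hess}
D^2_\nu\psi(e,e)=(1-q)\Big(1-q\,\frac{\ip Xe^2}{u^2}\Big)\psi .
\end{equation}
Thus \eqref{C} holds exactly when $q\le0$ or $q=1$.

\section{$C^0$ and $C^1$ estimates}

Both estimates follow from a comparison principle. We regard $\rho$ as a function on $\Sn$.

\begin{lemma}\label{L3}
Let $M,M'$ be $k$-convex star-shaped $C^2$ solutions of \eqref{main} with data $f,f'$. Then
\[
(b-p-m)\max|\log\rho-\log\rho'|\le\max|\log f-\log f'| .
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\max\rho/\rho'$. Then $\Lambda M'$ touches $M$ from outside. At the contact point the normals agree, and the second fundamental form of $M$ dominates that of $\Lambda M'$. Comparing the two equations gives $(f/f')\Lambda^{p-b}\ge\Lambda^{-m}$, that is, $\Lambda^{b-p-m}\le f/f'$. Now exchange $M$ and $M'$.
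\end{proof}

\begin{lemma}\label{L4}
Every $k$-convex star-shaped $C^2$ solution of \eqref{main} satisfies
\[
|\log\rho|\le\frac{C(n,k,l)+\max|\log f|}{b-p-m},\qquad
\frac{|X^T|}{u}=|\nabla\log\rho|\le\frac{\max|\nabla\log f|}{b-p-m},
\]
where $X^T$ is the tangential part of $X$.
\end{lemma}

\begin{proof}
For the first bound, apply Lemma \ref{L3} with $M'$ the unit sphere. For the second, let $M'$ be the image of $M$ under a rotation through an angle $t$ in a two-plane. It solves \eqref{main} with the rotated datum. Divide the resulting inequality by $t$ and let $t\to0$.
\end{proof}

\section{$C^2$ estimates}

In this section we prove Theorem \ref{T3}. Let $h$ be the second fundamental form and $e_1,\dots,e_n$ a principal frame. The constants $c,C>0$ depend only on the data listed in the theorem, unless stated otherwise.

\subsection{The strictly convex case}

Put $\mathcal L=F^{ij}\nabla_i\nabla_j-\ip{\psi_\nu}{\nabla\,\cdot\,}$. Differentiating \eqref{gen} once gives
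\[
\mathcal Lu=\psi+\ip{\psi_X}{X^T}-u\sum F^{ii}\kappa_i^2 .
\]
Let $\kappa_1$ be the largest principal curvature. Differentiate twice, and use the concavity of $F$ and the identity
\[
F^{ii}h_{11ii}=F^{ii}h_{ii11}+\psi\kappa_1^2-\kappa_1\sum F^{ii}\kappa_i^2 .
\]
The term $\psi\kappa_1^2$ cancels because $\ip{\psi_\nu}\nu=\psi$, and we get
\[
\mathcal Lh_{11}\ge\kappa_1^2D_\nu^2\psi(e_1,e_1)-\kappa_1\sum F^{ii}\kappa_i^2-C(1+\kappa_1).
\]
At a maximum point of $\kappa_1/u$, extend $e_1$ by parallel transport along radial geodesics. Then $h_{11}/u$ also has a maximum there, so
\[
0\ge\mathcal Lh_{11}-\frac{\kappa_1}u\mathcal Lu\ge\theta\kappa_1^2-C(1+\kappa_1).
\]
This bounds $\kappa_1$. Since $\sigma_1>0$, it bounds $|\kappa|$, and (i) is proved.

\subsection{A two-point inequality}

From now on we assume (ii). By Lemma \ref{L2},
\begin{equation}\label{bdd}
\sum F^{ii}+\sum F^{ii}\kappa_i^2\le C\quad\text{on }M.
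\end{equation}
For two points $X,Y\in M$, put $z=X-Y$ and $d=|z|$. The symbols $\nu,h,e_i,F^{ij},\psi$ and the superscript $T$ refer to $X$. The symbols $\tilde\nu,\tilde h$ refer to $Y$. We consider functions on $M\times M$ of the form
\[
Z=\ip z\nu-G(X,Y),
\]
where $G$ is defined and smooth on an open subset of $\R^{n+1}\times\R^{n+1}$. At a critical point of $Z$,
\begin{equation}\label{crit}
hz^T=G_X^T,\qquad \nu+G_Y=\lambda\tilde\nu\quad\text{for some }\lambda\in\R .
\end{equation}

\begin{lemma}\label{L5}
Suppose that $Z$ has a local maximum at $(X,Y)$, where $0<d\le a/4$, $\ip z\nu\ge0$ and $\lambda_0\le\lambda\le\lambda_0^{-1}$ for some $\lambda_0>0$. Let $A:T_XM\to T_YM$ be a linear isometry. Put $B=\tilde h(A\cdot,A\cdot)$ and $\delta_i=e_i-Ae_i$. Then
\begin{multline}\label{two}
\lambda\big(F^{ij}B_{ij}-F(B)\big)+\sum_iF^{ii}\Big(2\kappa_i\ip{\delta_i}{e_i}-D^2G[e_i,Ae_i]\Big)\\
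\le C\big(d^2+d|G_Y|+|G_X+G_Y|+\ip z\nu\big).
\end{multline}
Here $D^2G[v,w]=\frac{d^2}{dt^2}G(X+tv,Y+tw)|_{t=0}$, and $C$ also depends on $\lambda_0$.
\end{lemma}

\begin{proof}
Move $X$ and $Y$ along geodesics with velocities $v$ and $w$. By \eqref{crit} and the Codazzi equation, the second derivative of $Z$ is
\begin{multline}\label{sec}
\lambda\tilde h(w,w)-\big(1-\ip{G_X}\nu\big)h(v,v)+(\nabla_{z^T}h)(v,v)\\
-\ip z\nu|hv|^2+2\ip{v-w}{hv}-D^2G[v,w]\le0 .
\end{multline}
Take $v=e_i$ and $w=Ae_i$, multiply by $F^{ii}$, and sum. By the differentiated equation and \eqref{crit},
\[
F^{ii}\nabla_{z^T}h_{ii}=\ip{\psi_X}{z^T}+\ip{\psi_\nu}{G_X^T}.
\]
Also $F^{ii}h_{ii}=\psi=\ip{\psi_\nu}\nu$. So the second and third terms of \eqref{sec} contribute
\begin{equation}\label{c1}
-\psi+\ip{\psi_\nu}{G_X}+\ip{\psi_X}{z^T}.
\end{equation}
The equation at $Y$, Taylor's formula and \eqref{C} give
\begin{equation}\label{c2}
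\lambda F(B)=\psi(Y,\nu+G_Y)\ge\psi+\ip{\psi_\nu}{G_Y}-\ip{\psi_X}z-C(d^2+d|G_Y|).
\end{equation}
Since $d\le a/4$, all the points at which $\psi$ is evaluated here lie in $\mathcal U_{a/4}$ once the second variable is normalized. Combining \eqref{c1}, \eqref{c2} and \eqref{bdd} yields \eqref{two}.
\end{proof}

\subsection{Exclusion of corners}

\begin{lemma}\label{L6}
For every $\eta>0$ there is $d_0>0$, depending only on $\eta$ and the data, such that $\ip z\nu\le\eta d$ whenever $d\le d_0$.
\end{lemma}

\begin{proof}
Let $r=|\omega(X)-\omega(Y)|$. As $M$ is a Lipschitz radial graph, $C_1^{-1}r\le d\le C_1r$ on $M\times M$. Put $\epsilon=\eta/(2C_1)$ and
\[
G=\Theta(r),\qquad \Theta(r)=r\big(\epsilon+K^{-1}\log(1+\mu r)\big).
\]
We choose $K\ge1$ first and then $\mu_0$, and show that $Z\le0$ for $\mu=\mu_0$. This implies the lemma. In this proof $c$ and $C$ may depend on $\eta$, but not on $K$ or $\mu$.

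Since $M$ is smooth, $Z<0$ for small $d>0$, uniformly in $\mu$, and $Z\le0$ everywhere if $\mu$ is large. Suppose that $\mu_0$ does not suffice. Then, for some $\mu>\mu_0$, the function $Z$ attains the maximum value $0$ at a pair $X\ne Y$. At this pair $\Theta(r)\le C_1r$. Hence
\[
r\le e^{KC_1}/\mu_0,\qquad \epsilon\le\Theta'\le C,\qquad \Theta''\le\frac2{Kr}.
\]
By taking $\mu_0$ large we may assume that $d\le a/4$ and that $Kr$ is as small as we wish.

\emph{Step 1: an upper bound for $F^{ij}B_{ij}-F(B)$.}
Differentiating $r$ gives
\begin{gather*}
c\le|G_Y|\le C,\qquad \ip{G_Y}Y=0,\qquad |G_X+G_Y|\le Cr,\\
D^2G[v,w]\le C\Big(\frac{|v-w|^2}r+r\Big)\quad\text{for unit vectors }v,w .
\end{gather*}
From \eqref{crit} we get $\lambda\ip Y{\tilde\nu}=\ip Y\nu\ge a/2$, so $c\le\lambda\le C$. Since $G_Y\perp Y$ and $\ip Y\nu\ge a/2$, we also have $|G_Y^T|\ge c$.

Let $V$ be the orthogonal complement of $\nu$ and $G_Y$. By \eqref{crit}, it is a hyperplane in both tangent spaces. Put $e=G_Y^T/|G_Y^T|$. Let $A$ be an isometry from $T_XM$ to $T_YM$ that is the identity on $V$. Then $|\delta_i|\le2|\ip{e_i}e|$.

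By \eqref{crit}, $G_Y^T=-hz^T+O(r)$. Therefore \eqref{bdd} gives
\begin{equation}\label{Fee}
F^{ij}\ip e{e_i}\ip e{e_j}\le Cr^2,\qquad \sum F^{ii}|\delta_i|^2\le Cr^2 .
\end{equation}
Insert this in \eqref{two}, and use \eqref{bdd} and the Cauchy--Schwarz inequality. We obtain
\begin{equation}\label{up}
F^{ij}B_{ij}-F(B)\le Cr .
\end{equation}

\emph{Step 2: a direction of small curvature at $Y$.}
Let $w$ be a unit vector of $T_YM$ in the plane spanned by $X$ and $Y$. Let $\alpha(t)$ be the angle between $X$ and $Y+tw$. Then $c\le|\alpha'(0)|\le C$ and $|\alpha''(0)|\le C$, and along this line $r=2\sin(\alpha/2)$.

Put $\Lambda=1/(Kr)\ge1$. It follows that $D^2G[0,w]\le C\Lambda$ and $|\ip{G_Y}w|\ge c$. By \eqref{sec} with $v=0$, we have $\tilde h(w,w)\le C\Lambda$. Since $G_Y\perp V$, the component of $w$ orthogonal to $V$ has length at least $c$. So the unit vector $g=A^{-1}w$ satisfies
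\begin{equation}\label{gdir}
B(g,g)\le C\Lambda,\qquad |\ip ge|\ge c .
\end{equation}

\emph{Step 3: a lower bound for $F^{ij}B_{ij}-F(B)$.}
Put
\[
B'=B+\Lambda\,e\otimes e,\qquad N=B'+(K_0+1)I\ge I .
\]
We have $F(B')\ge F(B)\ge c$. Applying \eqref{Fii} in an eigenbasis of $B'$ gives $DF(B')\ge cN^{-2}$ as matrices. By the Cauchy--Schwarz inequality and \eqref{gdir},
\[
N^{-2}(e,e)\ge\big(N^{-1}(e,e)\big)^2\ge\Big(\frac{\ip ge^2}{N(g,g)}\Big)^2\ge\frac c{\Lambda^2}.
\]
Concavity now gives
\[
F(B')-F(B)\ge\Lambda\,DF(B')(e,e)\ge c/\Lambda=cKr .
\]
By Lemma \ref{L1}, $F^{ij}B'_{ij}\ge F(B')$. With \eqref{Fee} we conclude that
\[
F^{ij}B_{ij}-F(B)\ge cKr-C\Lambda r^2\ge(cK-C)r .
\]
For large $K$ this contradicts \eqref{up}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}(ii)}

Fix a small $\eta\in(0,a^2)$, to be chosen below. By Lemma \ref{L6} there is $d_0\le a/4$ such that $\ip z\nu\le\eta d/4$ for $d\le d_0$. Put $\mu_0=\max\{1/d_0,2/\eta\}$. For $0<\epsilon<\eta$ define
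\[
G=\Theta(d)=d\,\gamma(\mu d),\qquad \gamma(t)=\epsilon+\frac{\eta t}{1+t}.
\]
We claim that $Z\le0$ on $\{d\le d_0\}$ when $\mu=\mu_0$.

We have $Z<0$ where $\mu d\ge1/2$. We also have $Z<0$ for small $d>0$, uniformly in $\mu$. Suppose that the claim fails. Then, for some $\mu>\mu_0$, the function $Z$ attains the maximum value $0$ at a pair with $t:=\mu d\in(0,1/2)$. In particular $d<d_0$.

At this pair put
\[
\xi=z/d,\qquad s=\ip\xi\nu=\gamma(t)\le\eta/4,\qquad P=\Theta'(d)=\gamma+t\gamma' .
\]
Then $s\le P\le2s$, and $P\ge\frac23\eta\mu d\ge d$. Moreover $G_X=-G_Y=P\xi$.

By \eqref{crit}, the vector $e_1=\xi^T/|\xi^T|$ is principal with $\kappa_1=P/d$. Also $\lambda\tilde\nu=\nu-P\xi$, so $\lambda^2=1-P(2s-P)$. Taking the inner product with $Y$ shows that $\lambda>0$. Hence $1/2\le\lambda\le1$.

With $\varsigma=\sqrt{1-s^2}$, the unit vector
\[
\tilde e=\lambda^{-1}\big((1-Ps)e_1+P\varsigma\nu\big)
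\]
is tangent at $Y$, and so are $e_2,\dots,e_n$. Define $Ae_1=-\tilde e$, and $Ae_i=e_i$ for $i\ge2$. Then $\delta_i=0$ for $i\ge2$, and
\[
2\ip{\delta_1}{e_1}=|\delta_1|^2,\qquad \ip{\delta_1}\xi=\varsigma(1+\lambda^{-1})\ge1 .
\]
The Hessian of $G$ vanishes on the pairs $(e_i,e_i)$, and
\[
D^2G[e_1,Ae_1]=\Theta''\ip{\delta_1}\xi^2+\frac Pd\big(|\delta_1|^2-\ip{\delta_1}\xi^2\big).
\]
So the sum in \eqref{two} equals $F^{11}(P/d-\Theta'')\ip{\delta_1}\xi^2$. We have
\[
\frac Pd-\Theta''=\frac{\gamma-t\gamma'-t^2\gamma''}d\ge\frac{\epsilon+\eta t^2}{3d},
\]
and \eqref{Fii} gives $F^{11}\ge cd^2/P^2$. The first term of \eqref{two} is nonnegative by Lemma \ref{L1}, and its right hand side is at most $CdP$. Therefore
\[
\epsilon+\eta t^2\le CP^3\le C(\epsilon+\eta t)^3\le C\eta^2(\epsilon+\eta t^2).
\]
The constants here are independent of $\eta$, $\epsilon$ and $\mu$. For small $\eta$ this is a contradiction, which proves the claim.

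Letting $\epsilon\to0$ gives $\ip z\nu\le\eta\mu_0d^2$ for $d\le d_0$. Letting $Y\to X$ gives $\kappa_i\le2\eta\mu_0$ for every $i$. \qed

\section{Counterexamples}

We prove Theorem \ref{T2}. For a function $v$ on $\Sn$ put
\[
W=\nabla^2v+vI,\qquad X=\nabla v+v\nu .
\]
Then $\nabla_iX=W_{ij}e_j$, and $\nabla W$ is totally symmetric. If $W>0$, then $v$ is the support function of a smooth strictly convex hypersurface, whose principal radii are the eigenvalues of $W$. Equation \eqref{gen} becomes
\[
\mathcal P[v]:=E(W)-\chi(X,\nu)=0,\qquad
E=\Big(\frac{\sigma_{n-l}}{\sigma_{n-k}}\Big)^{1/m},\qquad \chi=\frac1\psi .
\]
Since $l\ge1$, every matrix $W_0=\operatorname{diag}(0,R_0,\dots,R_0)$ with $R_0>0$ lies in $\Gamma_{n-l}$. So $\mathcal P$ is smooth and elliptic near such a matrix, although one radius vanishes there.

As \eqref{C} fails, there are $X_0$, $\nu_0$ and a unit vector $e_1\perp\nu_0$ such that
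\[
\ip{X_0}{\nu_0}>0,\qquad D^2_\nu\psi(X_0,\nu_0)(e_1,e_1)<0 .
\]
Complete $e_1$ to an orthonormal frame, and let $x$ denote the corresponding normal coordinates at $\nu_0$. The indices $\alpha,\beta$ run from $2$ to $n$. We write $\chi_1,\chi_{11},\psi_1,\psi_{11}$ for covariant derivatives on $\Sn$ with $X=X_0$ fixed. Thus $\psi_{11}+\psi=D^2_\nu\psi(e_1,e_1)<0$.

\medskip
\emph{Step 1: a formal solution.}
We choose the $4$-jet of $v$ at $\nu_0$. Choose the $2$-jet so that $X=X_0$ and $W=W_0$, with $R_0$ determined by $E(W_0)=\chi$.

The symmetric tensor $\nabla W(\nu_0)$ can be prescribed freely. Take
\[
W_{11i}=0\quad(1\le i\le n),\qquad W_{1\alpha\beta}=\tau R_0\delta_{\alpha\beta},\qquad \tau=\chi_1/\chi .
\]
Then $\nabla_1W=\tau W_0$ and $\nabla_1X=0$, so $\nabla_1\mathcal P=0$ at $\nu_0$. Choose the entries $W_{\alpha\alpha\alpha}$ so that $\nabla_\alpha\mathcal P=0$ as well.

Let $\varrho$ be the smallest eigenvalue of $W$. It is simple, hence smooth, near $\nu_0$. At $\nu_0$ we have $\varrho=0$, $\nabla\varrho=0$ and
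\[
\nabla_{ij}\varrho=W_{11ij}-\frac2{R_0}\sum_\alpha W_{1\alpha i}W_{1\alpha j}.
\]
Three further identities hold at $\nu_0$.
\begin{itemize}
\item $W_{ii11}=W_{11ii}+W_{ii}-W_{11}$, by the Ricci identity.
\item $D^2E(\nabla_1W,\nabla_1W)=0$, since $E$ is homogeneous of degree one.
\item $\nabla_{11}X=W_{1j1}e_j-W_{11}\nu=0$.
\end{itemize}
Together they give
\begin{equation}\label{P11}
\nabla_{11}\mathcal P=\sum_iE^{ii}\nabla_{ii}\varrho+2\tau^2\chi+\chi-\chi_{11}
=\sum_iE^{ii}\nabla_{ii}\varrho+\frac{\psi_{11}+\psi}{\psi^2}.
\end{equation}

Adding a homogeneous quartic to $v$ changes $\nabla^2W(\nu_0)$ by an arbitrary symmetric tensor $T$. Choose the entries $T_{11ij}$ so that
\[
\nabla^2\varrho=2\vartheta I,\qquad \vartheta=-\frac{\psi_{11}+\psi}{2\psi^2\sum E^{ii}}>0 .
\]
Then $\nabla_{11}\mathcal P=0$ by \eqref{P11}. Next use $T_{1\alpha\alpha\alpha}$ to arrange $\nabla_{1\alpha}\mathcal P=0$. Use $T_{\alpha\beta\beta\beta}$, $\alpha\le\beta$, to arrange $\nabla_{\alpha\beta}\mathcal P=0$. Each of these entries affects only the stated component of $\nabla^2\mathcal P$, and none affects $\nabla^2\varrho$. We obtain a smooth function $v$ near $\nu_0$ with
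\begin{equation}\label{jet}
\mathcal P[v]=O(|x|^3),\qquad \varrho=\vartheta|x|^2+O(|x|^3).
\end{equation}

\medskip
\emph{Step 2: extension to the sphere.}
Take a small closed cap $D$ about $\nu_0$ such that $v>0$ on $D$ and $W>0$ on $D\setminus\{\nu_0\}$. Put
\[
v_1=\ip{X_0}\nu+R\big(1-\ip\nu{\nu_0}\big)-\epsilon .
\]
For large $R$ and small $\epsilon>0$, this is the support function of a ball with the origin in its interior. Moreover $v_1>v$ on $\partial D$, and $v_1<v$ near $\nu_0$.

Let $\phi$ be smooth, even and convex, with $\phi(t)=|t|/2$ outside a sufficiently small interval. Replace $v$ by $\frac12(v+v_1)+\phi(v-v_1)$ on $D$, and by $v_1$ outside $D$. On $D$ the new matrix $W$ is
\[
\big(\tfrac12+\phi'\big)W[v]+\big(\tfrac12-\phi'\big)W[v_1]+\phi''\,\nabla t\otimes\nabla t+(\phi-t\phi')I,\qquad t=v-v_1,
\]
and $\phi-t\phi'\ge0$. We may therefore assume that $v$ is smooth and positive on $\Sn$, satisfies \eqref{jet}, and has $W>0$ away from $\nu_0$.

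\medskip
\emph{Step 3: a family of exact local solutions.}
Let $Q$ be a diagonal quadratic form with $Q_{11}=1$ and $E^{ij}(W_0)Q_{ij}=0$. Put $y=x/\delta$. For $w\in C^{2,1/2}(\overline B_1)$ vanishing on $\partial B_1$, define
\[
\Phi(\delta,t,w)(y)=\delta^{-2}\,\mathcal P\big[v+\delta^4(tQ+w)(\cdot/\delta)\big](\delta y).
\]
By \eqref{jet} and Taylor's formula, $\Phi$ extends smoothly to $\delta=0$ as a map into $C^{1/2}(\overline B_1)$, with
\[
\Phi(0,t,w)=E^{ij}(W_0)w_{ij}.
\]
This operator is invertible. For small $\delta$ and $|t|\le1$, the implicit function theorem gives a solution $w_t$ of $\Phi=0$ with $\|w_t\|_{C^{2,1/2}}\le C\delta$. By interior Schauder estimates, $w_t$ is smooth in $B_1$ and depends continuously on $t$ in $C^\infty_{\rm loc}(B_1)$.

Take $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$, and put
\[
v_t=v+\delta^4\zeta(y)(tQ+w_t)(y).
\]
Then $\mathcal P[v_t]=0$ for $|y|\le1/2$. The smallest eigenvalue $\varrho_t$ of $W[v_t]$ satisfies
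\begin{align*}
\delta^{-2}\varrho_t&=\vartheta|y|^2+t+O(\delta) &&\text{for }|y|\le1/2,\\
\delta^{-2}\varrho_t&\ge\vartheta/4-C(|t|+\delta) &&\text{for }1/2\le|y|\le1 .
\end{align*}
Fix first $t_0>0$ small and then $\delta$ small. For $|t|\le t_0$ we then have $v_t>0$ on $\Sn$, and $\varrho_t>0$ outside the open cap $D'=\{|y|<1/2\}$. Moreover
\[
\min\varrho_{-t_0}<0<\min\varrho_{t_0}.
\]
Let $t_*$ be the largest $t\in(-t_0,t_0)$ with $\min\varrho_t=0$.

\medskip
\emph{Step 4: the hypersurfaces and the data.}
For $t_*\le t\le t_0$, the function $v_t$ is the support function of a convex body with the origin in its interior. Let $M_t$ be its boundary, parametrized by $X_t(\nu)$, and put $\omega_t=X_t/|X_t|$. For $t>t_*$, the hypersurface $M_t$ is smooth and strictly convex. Define $f_t$ on $\Sn$ by
\[
f_t(\omega_t(\nu))=\chi(X_t,\nu)\big/E(W[v_t]).
\]
Then $F=f_t\psi$ on $M_t$, and $f_t=1$ on $\omega_t(D')$.

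Let $S=\{\varrho_{t_*}=0\}\subset D'$. If $\nu\notin S$, then $M_{t_*}$ is smooth near $X_{t_*}(\nu)$, and $\nu$ is its only normal there. So $\omega_{t_*}$ maps $\Sn\setminus S$ diffeomorphically onto $\Sn\setminus\omega_{t_*}(S)$. On compact subsets of the latter set, $f_t$ converges smoothly to a positive function as $t\downarrow t_*$.

The compact sets $\omega_{t_*}(S)$ and $\omega_{t_*}(\Sn\setminus D')$ are disjoint. Hence $f_t=1$ on a fixed neighbourhood of $\omega_{t_*}(S)$ for $t$ close to $t_*$. Therefore $f_t$ converges in $C^\infty(\Sn)$ to a positive function $f$.

Taking $t_j\downarrow t_*$ gives (i). Property (ii) holds because $v_t\to v_{t_*}>0$ smoothly. The largest curvature of $M_t$ is $1/\min\varrho_t$, which tends to infinity.

Finally, suppose that $M_{t_*}$ were of class $C^2$. Its Gauss map would then be a $C^1$ left inverse of $\nu\mapsto X_{t_*}(\nu)$. This is impossible, since the differential $W[v_{t_*}]$ of that map is singular on $S$. This proves (iii). \qed

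\section{Existence, nonexistence and uniqueness}

We now prove Theorem \ref{T1}. Uniqueness in all cases follows from Lemma \ref{L3}.

\begin{proof}[Proof of (a)]
Put $q=p/m$ and $\psi=u^q\rho^{-b/m}$. Since $q>0$ and $q\ne1$, formula \eqref{hess} shows that \eqref{C} fails. Let $M_j,f_j,f$ be given by Theorem \ref{T2}. Then $M_j$ solves \eqref{main} with datum $f_j^m$.

Suppose that $M$ is a $k$-convex star-shaped $C^2$ solution with datum $f^m$. By Lemma \ref{L3}, the radial functions of $M_j$ converge uniformly to that of $M$. So $M$ is the limit of the $M_j$. That limit is not of class $C^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of (b) and (c)]
We use the continuity method with the data $f^t$, $0\le t\le1$. For $t=0$ a round sphere is a solution. Lemma \ref{L4} gives $(X,\nu)\in\mathcal U_a$ for all solutions, with $a$ independent of $t$.

In case (b), Lemma \ref{L4} and the hypothesis show that $q\ip Xe^2/u^2$ stays below a constant less than $1$. Since $q<1$, formula \eqref{hess} shows that Theorem \ref{T3}(i) applies.

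In case (c) we have $q=1$, so \eqref{C} holds. Theorem \ref{T3}(ii) with $K_0=0$ gives the asserted bound for convex solutions. When $k=n$, every $k$-convex solution is convex.

It remains to prove existence in case (b), and in case (c) with $k=n$. In both, $\kappa$ is bounded and $F(\kappa)\ge c$. Maclaurin's inequality $\sigma_l\ge c\,\sigma_k^{l/k}$ then gives $\sigma_k\ge c$. So $\kappa$ stays in a compact subset of $\Gamma_k$, and the equation is uniformly elliptic and concave. The Evans--Krylov and Schauder theorems \cite{GT} bound all higher derivatives. Hence the set of solvable $t$ is closed.

For openness, put $\phi=\log\rho$. The quantities $\rho\kappa_i$ and $u/\rho$ depend only on $\nabla\phi$ and $\nabla^2\phi$. Equation \eqref{main} with datum $f^t$ reads
\[
\log\frac{\sigma_k}{\sigma_l}(\rho\kappa)-p\log\frac u\rho+(b-p-m)\phi=t\log f .
\]
Its linearization has the form $-a^{ij}\nabla_{ij}+b^i\nabla_i+(b-p-m)$ with $(a^{ij})>0$. Since $b-p-m>0$, this operator is invertible on H\"older spaces on $\Sn$. The set of solvable $t$ is therefore open, and it contains $t=1$.
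\end{proof}

\end{document}
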